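\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{main}{Theorem \ref{theo_main}}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\codeg}{\mathrm{codeg}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The universal formula in genus 0]{A short proof of the universal formula for tropical refined invariants in genus 0}
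\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mével proved that explicit universal polynomials give the first coefficients of the genus $0$ tropical refined invariant of a large, non-singular, $h$-transverse polygon. The known proofs rest on a description of the floor diagrams of small codegree.

We give a short proof without floor diagrams. The invariant is a weighted sum over the closed paths obtained by reordering the boundary of the polygon. A simple anticlockwise path has weight $1$, because this weight is the degree of a map homotopic to the identity. The argument applies to every lattice polygon with long enough sides.
\end{abstract}

\maketitle
\tableofcontents

Throughout, a \emph{polygon} is a two-dimensional convex lattice polygon in $\R^2$. A \emph{path} is a closed broken line $\gamma=(v_1,\dots,v_n)$ with real vertices, indexed modulo $n$, whose \emph{steps} $v_j-v_{j-1}$ are non-zero. It is \emph{simple} if it does not meet itself. Its signed area is $\Area(\gamma)=\frac12\sum_j\det(v_{j-1},v_j)$.

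\section{Introduction}

\subsection{What is the question?}

\subsubsection{Universality for refined invariants}

According to Göttsche's conjecture \cite{Go98}, proved in \cite{Tze12,KST11}, counts of curves with a fixed number of nodes on a surface are eventually given by universal polynomials. Counts of curves of fixed genus grow too fast for such a statement, but it becomes possible again after refinement.

Block and Göttsche \cite{BG16} count tropical curves with Laurent polynomials as multiplicities, and Itenberg and Mikhalkin \cite{IM13} showed that the result is an invariant. In genus $0$, Göttsche and Schroeter \cite{GS19} extended it to an invariant $G_\Delta(s)$ of a polygon $\Delta$ and an integer $s$, which plays the role of a number of pairs of conjugate points. Brugallé and Jaramillo Puentes \cite{BJP22} found that, for certain triangles and trapezoids, the first coefficients of $G_\Delta(s)$ are polynomial in $\Delta$ and $s$. They asked whether such polynomials are universal.

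\subsubsection{The proofs by floor diagrams}

Mével \cite{Mev23} answered this question with a closed formula for non-singular \emph{$h$-transverse} polygons, those whose sides are directed by vectors $(1,0)$ or $(n,1)$ with $n\in\Z$. When there are two horizontal sides, he lists the floor diagrams of small codegree and sums over their markings. He reaches the other polygons through a blow-up formula, a separate argument for $\CP^2$ and a classification of fans. Blomme and Mével \cite{BM25} gave a second proof for polygons with two horizontal sides, by encoding marked floor diagrams as words. Their method also works in genus $1$.

\subsection{Notations and main result}

Let $\Delta$ be a polygon, with $y(\Delta)$ lattice points on its boundary and $\chi(\Delta)$ vertices. The \emph{index} of a vertex is $|\det(b,b')|$, where $b$ and $b'$ are the primitive directions of the adjacent sides. We write $n_k(\Delta)$ for the number of vertices of index $k$, and $\Delta$ is \emph{non-singular} if all indices are $1$. The notation $\Delta>m$ means that all sides have lattice length greater than $m$. We put $s_{\max}(\Delta)=\lfloor (y(\Delta)-1)/2\rfloor$. For a Laurent polynomial $G$, we denote by $\langle G\rangle_i$ its coefficient of degree $\deg(G)-i$.

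As in \cite{Mev23}, set
\[ A_0=\frac1{1-x^2},\qquad A_1=\frac1{1-x},\qquad A_2=\prod_{k\geq1}\frac1{1-x^k}, \]
and define polynomials $P_i$ and $Q_i$ by
\begin{align*}
\sum_{i\geq0}P_i(y,\chi,s)\,x^i&=A_0^sA_1^{y-2-2s}A_2^\chi,\\
\sum_{i\geq0}Q_i(y,s,n_1,n_2,\dots)\,x^i&=A_0^sA_1^{y-2-2s}\prod_{k\geq1}A_2(x^k)^{n_k}.
\end{align*}

\begin{main}
Let $i\in\N$, let $\Delta$ be a polygon with $\Delta>2i$, and let $0\leq s\leq s_{\max}(\Delta)$. Then
\[ \langle G_\Delta(s)\rangle_i=Q_i(y(\Delta),s,n_1(\Delta),n_2(\Delta),\dots). \]
In particular, $\langle G_\Delta(s)\rangle_i=P_i(y(\Delta),\chi(\Delta),s)$ if $\Delta$ is non-singular.
\end{main}

This contains both cases of Mével's main result \cite[theorem 3.10]{Mev23}, as well as its singular version \cite[theorem 3.11]{Mev23}. Indeed, these assume that $\Delta>2(i+2)$, and also that $\Delta$ is $h$-transverse and satisfies further inequalities involving its height, its horizontal sides and $s$. The formula was conjectured for the remaining $h$-transverse polygons in \cite[section 3.4]{Mev23}, and it was expected for all polygons in the introduction of \cite{BM25}.

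The proof has three steps, the same for all $\Delta$ and all $s$.
\begin{enumerate}
\item After clearing denominators, $G_\Delta(s)$ is a sum of terms $w(\gamma)q^{\Area(\gamma)}$, where $\gamma$ runs over the reorderings of the primitive steps of $\partial\Delta$ (lemma \ref{lem_expand}).
\item If $\gamma$ is simple and anticlockwise, then $w(\gamma)=1$. This weight is a topological degree, and we compute it by deforming $\gamma$ into a convex path (proposition \ref{prop_one}).
\item The paths of nearly maximal area are simple, and they are obtained by cutting a Young diagram out of each corner of $\Delta$ (lemmas \ref{lem_simple} and \ref{lem_young}, figure \ref{fig_young}).
\end{enumerate}
So the factor $A_0^sA_1^{y-2-2s}$ comes from the denominators, and each corner contributes the generating series of Young diagrams. No other sum has to be evaluated.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.42]
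\fill[gray!30] (0,0)--(2,0)--(2,1)--(1,1)--(1,2)--(0,2)--cycle;
\fill[gray!30] (8,0)--(9,0)--(8,1)--(7,1)--cycle;
\draw[dashed] (0,0)--(9,0)--(0,9)--cycle;
\draw[gray] (1,0)--(1,1)--(0,1);
\draw[very thick] (2,0)--(8,0)--(7,1)--(8,1)--(0,9)--(0,2)--(1,2)--(1,1)--(2,1)--cycle;
\end{tikzpicture}
\caption{A reordering of the boundary of a triangle which loses area $4$.}
\label{fig_young}
\end{figure}

Several ingredients are borrowed. The removal of denominators and the partitions attached to corners are already in \cite{Mev23}. The expansion of multiplicities over ribbon structures appears in Mandel's work \cite{Man}. Sums over cyclic orders serve as multiplicities of vertices in \cite{BS19,KSU}, and the area of a reordered boundary is Mikhalkin's quantum index \cite{Mik17}. Gathmann and Markwig \cite{GM08} read tropical counts as degrees of evaluation maps, and the first two points of lemma \ref{lem_types} adapt their computation. Lanzat and Polyak \cite{LP} developed this viewpoint for refined counts of curves with real slopes. Lemma \ref{lem_convex} is a form of the tropical Cramer rule of Richter-Gebert, Sturmfels and Theobald \cite{RST05}. We prove all that we need of these results. To our knowledge, proposition \ref{prop_one} and its use for the universal formula are new.

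Section \ref{sec_curves} recalls the invariant and carries out step (1). Section \ref{sec_series} contains steps (2) and (3). Two classical facts of plane geometry are proved in section \ref{sec_lemmas}.

\subsection{A few computations}

\begin{ex}
The triangle with vertices $(0,0)$, $(nd,0)$ and $(0,d)$ defines $\CP(1,1,n)$. It has $y=(n+2)d$ and indices $1,1,n$. For $d>2i$, the number $\langle G_\Delta(s)\rangle_i$ is thus the coefficient of $x^i$ in $A_0^sA_1^{y-2-2s}A_2(x)^2A_2(x^n)$. The case $n\geq2$ was left open in \cite{Mev23}. For $n=1$ and $r=3d-1-2s$ we get
\[ \langle G_\Delta(s)\rangle_1=r+2,\qquad \langle G_\Delta(s)\rangle_2=\tfrac12(r^2+4r+3d+11), \]
in agreement with \cite[section 1.3]{BJP22}.
\end{ex}

\begin{ex}
The triangle with vertices $(d,0)$, $(0,d)$ and $(-d,-d)$ is not $h$-transverse. Its three vertices have index $3$, and the series is $A_0^sA_1^{3d-2-2s}A_2(x^3)^3$.
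\end{ex}

\section{Tropical curves and paths}\label{sec_curves}

\subsection{Refined invariants}

Let $b_1,\dots,b_\chi$ be the primitive directions of the sides of $\Delta$, followed anticlockwise, and let $m_1,\dots,m_\chi$ be their lattice lengths. Let $a_1,\dots,a_y$ be the list in which each $b_j$ is repeated $m_j$ times, so that $y=y(\Delta)$. Fix $0\leq s\leq s_{\max}(\Delta)$ and put $r=y-1-2s$ and $N=r+s$.

A \emph{marked tree} is a tree $\Gamma$ with $y$ unbounded edges, called \emph{ends}, and $N$ distinct vertices $z_1,\dots,z_N$, called \emph{marks}. The marks $z_1,\dots,z_r$ are bivalent and all other vertices are trivalent. The unmarked vertices are called \emph{free}. There are $y-2-s=N-1$ free vertices and $y-3+r=2N-2$ bounded edges.

A \emph{tropical curve of degree $\Delta$} is a marked tree with numbered ends and positive lengths on its bounded edges, together with a continuous map $h:\Gamma\to\R^2$ which is affine on the edges. The slope (derivative vector) of $h$ along the $j$-th end is $a_j$, and the outgoing slopes add up to zero at each vertex. This differs from the usual convention by a quarter turn of the plane. The curve \emph{passes through} $\p=(p_1,\dots,p_N)\in\R^{2N}$ if $h(z_k)=p_k$ for all $k$. At a trivalent vertex we put $\mu(V)=|\det(a,b)|$, where $a$ and $b$ are two of the outgoing slopes.

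\begin{defi}[\cite{GS19}]
The Göttsche--Schroeter invariant is
\[ G_\Delta(s)=\frac1{m_1!\cdots m_\chi!}\sum_{(\Gamma,h)}\ \prod_{V\text{ free}}\frac{q^{\mu(V)/2}-q^{-\mu(V)/2}}{q^{1/2}-q^{-1/2}}\ \prod_{k>r}\frac{q^{\mu(z_k)/2}+q^{-\mu(z_k)/2}}{q^{1/2}+q^{-1/2}}, \]
where the sum is over the tropical curves of degree $\Delta$ passing through a generic $\p$.
\end{defi}

By \cite{GS19}, this is a Laurent polynomial in $q$ which does not depend on $\p$. For $h$-transverse polygons it equals the refined count of marked floor diagrams \cite[theorem 2.13]{BJP22}, which is the form in which it is used in \cite{Mev23}.

\subsection{Ribbon structures}

A \emph{ribbon structure} on a marked tree is a cyclic order of the edges at each trivalent vertex. It amounts to a drawing of the tree in an oriented plane, which the tree cuts into $y$ \emph{regions}. A \emph{type} $\tau$ is a marked tree with a ribbon structure and an anticlockwise numbering of its regions by $\Z/y\Z$.

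Let $\gamma=(v_1,\dots,v_y)$ be any path. A \emph{$\gamma$-curve} of type $\tau$ consists of positive lengths on the bounded edges and a continuous map $h:\Gamma\to\R^2$ such that
\begin{equation}\label{eq_slope}
\text{an edge with region $j$ on its right and region $k$ on its left has slope $v_k-v_j$.}
\end{equation}
It is determined by $h(z_1)$ and the lengths, that is, by an interior point of $M=\R^2\times\R_{\geq0}^{2N-2}$. The positions of the marks are given by a linear map
\[ \ev_{\tau,\gamma}:\R^2\times\R^{2N-2}\longrightarrow\R^{2N}. \]
We say that $\p$ is \emph{generic for $\gamma$} if it avoids all the sets $\ev_{\tau,\gamma}(\partial M)$ and the images of all the non-invertible maps $\ev_{\tau,\gamma}$. This holds outside finitely many hyperplanes.

If $j,k,l$ are the regions around a trivalent vertex $V$, in anticlockwise order, we put
\[ D_\gamma(V)=\det(v_k-v_j,v_l-v_k)=\det(v_j,v_k)+\det(v_k,v_l)+\det(v_l,v_j). \]
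When we sum over the trivalent vertices, the terms coming from inner edges cancel, and so
\begin{equation}\label{eq_area}
\sum_VD_\gamma(V)=2\,\Area(\gamma).
\end{equation}
Given a generic $\p$, the \emph{weight} of $\gamma$ is the signed count
\[ w(\gamma)=\sum_{\gamma\text{-curves through }\p}\ \prod_{V\text{ free}}\sgn D_\gamma(V). \]

Each cyclic order $\sigma$ on $\{1,\dots,y\}$ defines a path $\gamma_\sigma$, whose steps are the $a_j$ taken in this order. It is well defined up to translation and a shift of the indices, which affect neither its area nor its weight. We take $\p$ generic for all the $\gamma_\sigma$.

\begin{lemma}\label{lem_expand}
One has
\[ (q^{1/2}-q^{-1/2})^{y-2-s}(q^{1/2}+q^{-1/2})^s\,G_\Delta(s)=\frac1{m_1!\cdots m_\chi!}\sum_\sigma w(\gamma_\sigma)\,q^{\Area(\gamma_\sigma)}. \]
\end{lemma}

\begin{proof}
A ribbon structure on a tropical curve of degree $\Delta$ puts its ends in a cyclic order $\sigma$. The slope of an edge is the sum of the slopes of the ends ahead of it, which is condition \eqref{eq_slope} for $\gamma_\sigma$. Hence tropical curves with a ribbon structure correspond bijectively to pairs made of a cyclic order $\sigma$ and a $\gamma_\sigma$-curve.

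The two cyclic orders at a trivalent vertex $V$ give $D_{\gamma_\sigma}(V)=\mu(V)$ and $D_{\gamma_\sigma}(V)=-\mu(V)$. Expanding the product of the numerators in the multiplicity of a curve therefore gives one term for each ribbon structure. By \eqref{eq_area}, this term is $q^{\Area(\gamma_\sigma)}\prod_{V\text{ free}}\sgn D_{\gamma_\sigma}(V)$.
\end{proof}

\section{The universal series}\label{sec_series}

\subsection{The weight of a simple path}

Removing the marks cuts $\Gamma$ into $1+r+2s=y$ components. A type is \emph{regular} if each component contains exactly one end. We then orient each component towards its end. Every free vertex has two incoming edges, and every bounded edge enters a free vertex.

\begin{lemma}\label{lem_types}
Let $\tau$ be a type and $\gamma$ a path with $y$ steps.
\begin{enumerate}
\item If $\tau$ is not regular, then $\ev_{\tau,\gamma}$ is not invertible.
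\item If $\tau$ is regular, then $\det\ev_{\tau,\gamma}=\kappa_\tau\prod_{V\text{ free}}D_\gamma(V)$, with $\kappa_\tau\neq0$ independent of $\gamma$.
\item If $\tau$ is regular and $\gamma$ is simple, then $\ev_{\tau,\gamma}$ does not vanish on $M\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some component $B$ has no end. Along an edge of slope $a$ the quantity $\det(h,a)$ is constant, and these quantities add up to zero at each vertex. Thus $\sum\det(h(z_k),e_k)=0$, where the sum is over the marks bounding $B$ and $e_k$ is the slope of the edge of $B$ leaving $z_k$. If no $e_k$ is zero, the image of $\ev_{\tau,\gamma}$ lies in a hyperplane. Otherwise $\ev_{\tau,\gamma}$ is independent of one of the lengths.

(2) Let $V$ be a free vertex whose incoming edges have slopes $a,b$ and lengths $\ell,\ell'$. Go backwards from $V$ through each of these edges until reaching marks $z_V$ and $z'_V$. Then
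\[ h(z'_V)-h(z_V)=\ell a-\ell'b+(\text{terms in the lengths of edges further upstream}). \]
Let $L$ be the endomorphism of $\R^{2N}$ which sends the positions of the marks to $h(z_1)$ and these $N-1$ differences. It depends only on $\tau$. The map $L\circ\ev_{\tau,\gamma}$ is block triangular, so $\det L\cdot\det\ev_{\tau,\gamma}=\pm\prod_{V\text{ free}}D_\gamma(V)$, with a sign depending only on $\tau$. Taking $\gamma$ strictly convex shows that $\det L\neq0$.

(3) Take a point of $M$ for which $h$ sends all the marks to $0$. We claim that each oriented edge of slope $a$ is mapped into the ray $\R_{\geq0}a$. This is clear if the edge starts at a mark. It passes from the incoming edges of a free vertex $V$ to the outgoing one, because
\[ h(V)\in\R_{\geq0}a\cap\R_{\geq0}b\subset\R_{\geq0}(a+b). \]
So $\|h\|$ never decreases along the orientation.

Suppose that some bounded edge has positive length. Its slope is non-zero since $\gamma$ is simple. Hence $h(V)\neq0$ at the last free vertex $V$ of its component, and the incoming slopes at $V$ are positively proportional. Let $j-1$ and $j$ be the regions along the end leaving $V$, and let $k$ be the third region at $V$. The incoming slopes are $v_k-v_{j-1}$ and $v_j-v_k$. So $v_k$ lies inside the segment $[v_{j-1},v_j]$, which is impossible for a simple path.
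\end{proof}

Now let $\gamma_0=(u_1,\dots,u_y)$ be a strictly convex anticlockwise path. All the $D_{\gamma_0}(V)$ are positive, so $\ev_{\tau,\gamma_0}$ is invertible for every regular $\tau$. The next lemma says that we can draw the $\gamma_0$-curve through $\p$, then redraw it with the same lengths and the slopes of $\gamma$, continuously in $\p$.

\begin{lemma}\label{lem_convex}
The cones $K_\tau=\ev_{\tau,\gamma_0}(M)$, for $\tau$ regular, cover $\R^{2N}$ and have disjoint interiors. For every path $\gamma$ with $y$ steps, there is a continuous map $F_\gamma:\R^{2N}\to\R^{2N}$ equal to $\ev_{\tau,\gamma}\circ\ev_{\tau,\gamma_0}^{-1}$ on each $K_\tau$.
\end{lemma}

\begin{proof}
For $c\in\R^y$, put $\varphi_j(p)=c_j+\det(u_j,p)$ and let $C(c)$ be the corner locus of $f=\max_j\varphi_j$. As usual, $C(c)$ is dual to the subdivision of the convex hull of the $u_j$ induced by the heights $c_j$ (see \cite[section 3]{Mik05}; integrality plays no role). This subdivision is made of diagonals. So $C(c)$ is a plane tree with regions $\{f=\varphi_j\}$, and it satisfies \eqref{eq_slope} for $\gamma_0$ with a unique choice of lengths.

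Conversely, a type triangulates the convex hull, with one triangle for each trivalent vertex $V$. Given a point of $M$, there is a continuous function $g$ with linear part $u\mapsto-\det(u,h(V))$ on the triangle of $V$. It is concave since the lengths are non-negative, and it bends between two adjacent triangles exactly when their vertices have different images. Hence, once the edges of length $0$ are contracted, $h$ identifies $\Gamma$ with $C(c)$ for $c_j=g(u_j)$.

Put $\nu_k=1$ for $k\leq r$ and $\nu_k=2$ for $k>r$, so that $\sum_k\nu_k=y-1$. A \emph{$j$-matching} is a map $\pi$ from the regions other than $j$ to $\{1,\dots,N\}$ which takes each value $k$ exactly $\nu_k$ times. Consider the tropical minors
\[ c_j(\p)=\max_{j\text{-matchings }\pi}\ \sum_{l\neq j}\det(u_l,p_{\pi(l)}). \]

\emph{Existence.} Take $c=c(\p)$. Given $k$, choose $j$ with $f(p_k)=\varphi_j(p_k)$, and an optimal $j$-matching $\pi$. If $\pi(l)=k$, replacing $l$ by $j$ gives an $l$-matching, whence $\varphi_l(p_k)\geq\varphi_j(p_k)$. So $p_k$ belongs to at least $\nu_k+1$ regions: it lies on $C(c)$, and it is a vertex if $k>r$.

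Assume the $p_k$ distinct, and subdivide $C(c)$ at these points. We get either a $\gamma_0$-curve or a tree with fewer than $2N-2$ bounded edges. By a dimension count and lemma \ref{lem_types}(1), we get a $\gamma_0$-curve of regular type when $\p$ avoids finitely many hyperplanes. The union of the $K_\tau$ is therefore dense. It is closed, so it is $\R^{2N}$.

\emph{Uniqueness.} Let $\p\in K_\tau$, and let $C(c)$ be the curve given by $\ev_{\tau,\gamma_0}^{-1}(\p)$. Consider the graph which joins each mark $z_k$ to the $\nu_k+1$ regions it touches in $\tau$. Walking around the component of $\Gamma\setminus\{z_1,\dots,z_N\}$ which contains a given end, we go from the region on one side of this end to the region on the other side, and we change region only at marks. So the graph is connected. It has $y+N$ vertices and $y+N-1$ edges, hence it is a tree.

Root this tree at the region $j$. Sending every other region to its parent is a $j$-matching with $\varphi_l(p_{\pi(l)})=f(p_{\pi(l)})$ for all $l\neq j$. As $\varphi_l\leq f$ everywhere, we get
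\[ c_j(\p)+\sum_{l\neq j}c_l=\max_\pi\sum_{l\neq j}\varphi_l(p_{\pi(l)})=\sum_k\nu_kf(p_k). \]
Thus $c_j(\p)-c_j$ does not depend on $j$, and $C(c)=C(c(\p))$.

So $\p$ determines the contracted tree, with its lengths, regions and marks. If $\p$ is interior to $K_\tau$, nothing is contracted and $\p$ determines $\tau$. In all cases, $\ev_{\tau,\gamma}\circ\ev_{\tau,\gamma_0}^{-1}(\p)$ is computed from $p_1$ and the contracted tree by rule \eqref{eq_slope}. Hence these linear maps agree on the intersections of the finitely many closed cones $K_\tau$.
\end{proof}

\begin{prop}\label{prop_one}
If $\gamma$ is simple and anticlockwise, then $w(\gamma)=1$ for every generic $\p$.
\end{prop}

\begin{proof}
By lemma \ref{lem_deform} there is a continuous family $(\gamma_t)_{t\in[0,1]}$ of simple paths, with $\gamma_1=\gamma$ and $\gamma_0$ strictly convex and anticlockwise. The maps $F_{\gamma_t}$ are positively homogeneous and form a homotopy. By lemma \ref{lem_types}(3) they do not vanish on the unit sphere, so this homotopy is proper. Since $F_{\gamma_0}$ is the identity, $F_\gamma$ has degree $1$.

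We now compute this degree at $\p$. By lemmas \ref{lem_types}(1) and \ref{lem_convex}, the preimages of $\p$ correspond bijectively to the $\gamma$-curves through $\p$. Each is interior to a cone $K_\tau$, where by lemma \ref{lem_types}(2) the Jacobian of $F_\gamma$ is $\prod_{V\text{ free}}D_\gamma(V)/D_{\gamma_0}(V)$. The denominators are positive, so the degree is $w(\gamma)$.
\end{proof}

\subsection{Paths of small codegree}

A \emph{reordering} of $\partial\Delta$ is one of the paths $\gamma_\sigma$, seen as a cyclic word in the letters $b_1,\dots,b_\chi$. Its \emph{codegree} is $\codeg(\gamma)=\Area(\Delta)-\Area(\gamma)$. In any path,
\begin{equation}\label{eq_swap}
\begin{gathered}
\text{exchanging two consecutive blocks of steps, of sums $a$ then $b$,}\\
\text{adds $-\det(a,b)$ to the area.}
\end{gathered}
\end{equation}
So the codegree is an integer. It is non-negative by lemma \ref{lem_max}, which says that the area does not decrease when a path is replaced by its \emph{convex rearrangement}, obtained by sorting the steps anticlockwise by direction.

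\begin{lemma}\label{lem_simple}
If $\Delta>2i$, every reordering $\gamma$ of codegree at most $i$ is simple and anticlockwise.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is not simple. We can cut it at a double point into two closed paths, each containing an entire step of $\gamma$. Indeed, if two consecutive steps are opposite we take them as one of the paths, and otherwise any double point will do. Let $\Delta'$ and $\Delta''$ be the convex rearrangements of the two paths; they may be flat.

Let $e'$ be a side of $\Delta'$ and $e''$ a side of $\Delta''$, seen as vectors. Concatenate $\Delta'$ and $\Delta''$ so that $e'$ and $e''$ are consecutive, in an order with non-positive determinant, and exchange these two sides. The new path has area $\Area(\Delta')+\Area(\Delta'')+|\det(e',e'')|$, and its convex rearrangement is $\partial\Delta$. By lemma \ref{lem_max},
\[ |\det(e',e'')|\leq\Area(\Delta)-\Area(\Delta')-\Area(\Delta'')\leq\codeg(\gamma)\leq i. \]

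Now take two adjacent sides of $\Delta$. Each is shared between $\Delta'$ and $\Delta''$, and has a share of lattice length greater than $i$. If one of these two large shares is in $\Delta'$ and the other in $\Delta''$, they give $|\det(e',e'')|>i^2\geq i$. If both are in $\Delta'$, say, take for $e''$ a side of $\Delta''$ of lattice length at least $1$. One of the large shares is not parallel to $e''$, and again $|\det(e',e'')|>i$. This contradiction shows that $\gamma$ is simple. It is anticlockwise because $\Area(\gamma)\geq\frac12(2i+1)^2-i>0$.
\end{proof}

Let $k_j=\det(b_j,b_{j+1})$, for $j$ modulo $\chi$, be the indices of the vertices of $\Delta$.

\begin{lemma}\label{lem_young}
If $\Delta>2i$ then, summing over the reorderings of $\partial\Delta$, one has
\[ \sum_\gamma x^{\codeg(\gamma)}=\prod_{j=1}^\chi A_2(x^{k_j})\mod x^{i+1}. \]
\end{lemma}

\begin{proof}
Consider the reorderings of the form
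\begin{equation}\label{eq_word}
b_1^{m_1-2i}\,W_1\,b_2^{m_2-2i}\,W_2\cdots b_\chi^{m_\chi-2i}\,W_\chi,
\end{equation}
where the word $W_j$ consists of $i$ letters $b_j$ and $i$ letters $b_{j+1}$. Let $\inv(W_j)$ be the number of pairs of letters of $W_j$ in which $b_{j+1}$ comes before $b_j$. The word $W_j$ is the border of a Young diagram with $\inv(W_j)$ boxes in an $i\times i$ square, and every Young diagram with at most $i$ boxes occurs once. By \eqref{eq_swap}, the codegree of \eqref{eq_word} is $\sum_jk_j\inv(W_j)$. It is thus enough to show that a reordering $\gamma$ of codegree at most $i$ has the form \eqref{eq_word} in exactly one way.

We argue by induction on the codegree. If $\gamma$ has no right turn then, being simple, it is convex and equal to $\partial\Delta$. Otherwise, exchange the two steps at a right turn. This gives a reordering $\gamma'$ of smaller codegree, which has the form \eqref{eq_word} with all $\inv(W_j)<i$. Each $W_j$ then begins with $b_j$ and ends with $b_{j+1}$. So every turn of $\gamma'$ is inside some $W_j$, and $\gamma$ also has the form \eqref{eq_word}.

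For uniqueness, draw \eqref{eq_word} by starting on the first side of $\Delta$, at $i$ steps from its initial vertex. The path stays in $\Delta$ and meets all its sides, which no other translate of $\gamma$ does. Being simple, it passes only once through the starting point. Hence $\gamma$ determines the words $W_j$.
\end{proof}

\subsection{The universal formula}

\begin{theo}\label{theo_main}
Let $i\in\N$, let $\Delta$ be a polygon with $\Delta>2i$, and let $0\leq s\leq s_{\max}(\Delta)$. Then
\[ \langle G_\Delta(s)\rangle_i=Q_i(y(\Delta),s,n_1(\Delta),n_2(\Delta),\dots). \]
In particular, $\langle G_\Delta(s)\rangle_i=P_i(y(\Delta),\chi(\Delta),s)$ if $\Delta$ is non-singular.
\end{theo}

\begin{proof}
A reordering of codegree at most $i$ has weight $1$, by lemma \ref{lem_simple} and proposition \ref{prop_one}. Being simple, it is not a periodic word, so it comes from exactly $m_1!\cdots m_\chi!$ cyclic orders $\sigma$. Put $x=q^{-1}$ and $\iota=\Area(\Delta)-y/2+1$. Dividing the identity of lemma \ref{lem_expand} by $q^{\Area(\Delta)}$ and using lemma \ref{lem_young}, we get
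\[ (1-x)^{y-2-s}(1+x)^s\,q^{-\iota}G_\Delta(s)=\prod_{j=1}^\chi A_2(x^{k_j})\mod x^{i+1}, \]
that is,
\[ q^{-\iota}G_\Delta(s)=A_0^sA_1^{y-2-2s}\prod_{k\geq1}A_2(x^k)^{n_k(\Delta)}\mod x^{i+1}. \]
The right-hand side has constant term $1$. So $G_\Delta(s)$ has degree $\iota$, and $\langle G_\Delta(s)\rangle_i$ is the coefficient of $x^i$.
\end{proof}

\section{Two elementary lemmas}\label{sec_lemmas}

Both statements are classical, and we include proofs for completeness.

\begin{lemma}\label{lem_max}
The area of a path is at most the area of its convex rearrangement.
\end{lemma}

\begin{proof}
If all the steps are parallel, both areas vanish. Otherwise, order the steps so that the area is maximal. By \eqref{eq_swap}, any three vertices, taken in the order in which they are visited, form a triangle of non-negative area. In particular no vertex is strictly to the right of a step, so the path runs anticlockwise along the boundary of its convex hull. It goes round only once, since in two rounds it would visit three corners of the hull in clockwise order. Hence it is the convex rearrangement.
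\end{proof}

\begin{lemma}\label{lem_deform}
A simple anticlockwise path can be deformed into a strictly convex anticlockwise one, through simple paths with the same number of steps.
\end{lemma}

\begin{proof}
Call \emph{corners} the vertices at which the path turns. We move the corners, and the other vertices keep their relative positions on the segments between consecutive corners. If there are more than three corners, triangulate the enclosed domain by diagonals joining corners. Some triangle has two sides on the path. Pushing their common corner straight to the midpoint of the third side keeps the path simple and lowers the number of corners. By induction we reach a triangle. It remains to slide all the vertices, along the rays from an interior point, onto a circle centred at this point.
\end{proof}

\end{document}
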